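\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bk}{\mathbf k}
\newcommand{\bw}{\mathbf w}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\begin{document}

\title{Bounds on weights for saturated fusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

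\begin{abstract}
Let $\cF$ be a saturated fusion system on a group $S$ of order $\ell^n$.
Kessar, Linckelmann, Lynd and Semeraro conjectured that the number of
characters which Alperin's Weight Conjecture would assign to $\cF$ is at most
$|S|$, whether or not $\cF$ comes from a block. We show that for large $\ell$
it is at most $C^n|S|$, with $C$ an absolute constant. The main ingredient is
a pushing up theorem for automisers of arbitrary Lie rank.
\end{abstract}

\maketitle

\section{Introduction}

Our main result is an asymptotic form of an inequality conjectured by Kessar,
Linckelmann, Lynd and Semeraro \cite[Conj.~2.1]{KLLS}:

\begin{thmA}\label{thm:main}
 There are absolute constants $C$ and $\ell_0$ with the following property.
 Let $\ell\ge\ell_0$ be a prime, $\cF$ a saturated fusion system on a group
 $S$ of order $\ell^n$, and $\alpha$ an $\cF$-compatible family of cohomology
 classes. Then
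 \[\bw(\cF,\alpha)\le\bk(\cF,\alpha)\le C^n|S|.\]
 In particular, for each $\varepsilon>0$ and all sufficiently large $\ell$,
 every saturated fusion system on a finite $\ell$-group satisfies
 $\bk(\cF,\alpha)\le|S|^{1+\varepsilon}$.
\end{thmA}

In this statement $\bw(\cF,\alpha)$ counts the weights of $\cF$, and
$\bk(\cF,\alpha)$ adds up these counts over the centralisers of elements of
$S$ (the definitions are in Section~\ref{sec:prelim}). The conjecture asserts
that $\bk(\cF,\alpha)\le|S|$. Equality occurs, so the exponent in
Theorem~\ref{thm:main} is asymptotically optimal.
\medskip

Kessar, Malle and Semeraro \cite{KMS} proved that at good primes the weights of
a compact connected Lie group are counted by the characters of its Weyl group.
They read this as a sign that Alperin's Weight Conjecture (AWC) reaches beyond
finite groups. A general fusion system has no Weyl group, and no known algebra
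whose modules its weights could count. One can still ask whether the numbers
behave as though such an algebra existed. If $(\cF,\alpha)$ comes from a block
$B$, then AWC, of which a proof is given in \cite{Op26}, yields
$\bk(\cF,\alpha)=k(B)$. The conjecture then becomes Brauer's $k(B)$-conjecture,
and the theorem of Brauer and Feit \cite{BF59} gives the bound $|S|^2$.

Their argument needs characters, so it does not apply to exotic systems. The
conjecture is known for solvable systems, through the solution of the
$k(GV)$-problem, and has been checked for some individual exotic systems (see
\cite{KLLS}). We know of no earlier general bound which is polynomial in $|S|$.
The difficulty is that $S$ can have about $\ell^{n^2/4}$ subgroups, and one
must show that few of them are centric and radical. We deduce
Theorem~\ref{thm:main} from such a statement:

\begin{thmA}\label{thm:radical}
 In the situation of Theorem~\ref{thm:main},
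 \[\sum_Q|N_S(Q)|\le C^n|S|,\]
 where $Q$ runs over fully normalised representatives of the classes of
 $\cF$-centric, $\cF$-radical subgroups.
\end{thmA}

The proof is guided by the known lists of radical subgroups of symmetric,
general linear and compact classical groups \cite{AF90,O94}. These are built
from a torus together with natural modules and extraspecial groups, on which
groups $\SL_k(\ell)$ and $\Sp_k(\ell)$ act. We show that in an arbitrary
saturated fusion system such \emph{natural components}, which are blocks in the
sense of Aschbacher \cite{As81}, are the only obstruction to pushing up a
maximal local subgroup (Proposition~\ref{prop:push}). The unobstructed maximal
local subgroups can be counted inside the single finite group that normalises
Glauberman's subgroup $K^\infty(S)$. The natural components are counted by a
packing argument, since a generic $\ell$-element determines them.

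Pushing up in rank one is due to Baumann and Niles \cite{Ba79,Ni79}, and was
applied to fusion systems by Henke \cite{He11}. Glauberman functors were
brought to fusion systems by Kessar and Linckelmann \cite{KL08}. Our argument
in higher rank is modelled on Kac's growth estimates for graded Lie algebras
\cite{Ka68}.
\medskip

We do not prove the conjecture itself: the factor $C^n$ remains, small primes
are not covered, and $C$ and $\ell_0$ are not computed. The classification of
finite simple groups enters in Lemma~\ref{lem:HH} and
Proposition~\ref{prop:linear}. We use neither AWC nor any classification of
fusion systems.
\medskip

Section~\ref{sec:prelim} sets up notation and tools, and
Section~\ref{sec:linear} counts subgroups of linear groups. Pushing up is
treated in Section~\ref{sec:push}. The two theorems are proved in
Section~\ref{sec:proof}, which ends with examples on their sharpness.

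\section{Preliminaries}\label{sec:prelim}

From now on \emph{bounded} means bounded by an absolute constant, and $\ell$
is assumed large compared with all bounded quantities that occur. The letter
$C$ denotes absolute constants, which may change from line to line. We fix
$\cF$ and $S$ with $|S|=\ell^n$.

\subsection{Weights and local subgroups.}
Following \cite{KLLS}, put
\[\bw(\cF,\alpha)=\sum_Q z_\alpha(\Out_\cF(Q)),\qquad
  \bk(\cF,\alpha)=\sum_x\bw(C_\cF(x),\alpha).\]
Here $Q$ runs over the classes of $\cF$-centric subgroups and $x$ over fully
centralised representatives of the classes of elements of $S$. The family
$\alpha$ consists of classes in $H^2(\Out_\cF(Q),\overline\FF_\ell^\times)$,
and $z_\alpha$ counts the projective simple modules of the twisted group
algebra. We only use that $z_\alpha(G)=0$ if $O_\ell(G)\ne1$, and that
$z_\alpha(G)$ is at most the number of $\ell'$-classes of $G$.

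Let $\cL$ be the centric linking locality of $\cF$ \cite{Ch13}. For centric
$Q\le S$ the set $N(Q):=N_\cL(Q)$ is a finite group in which $Q$ contains its
centraliser, and $N(Q)/Q\cong\Out_\cF(Q)$. A \emph{local subgroup} is a group
$G$ with $Q\le G\le N(Q)$ for some such $Q$. Given an $\ell$-subgroup $T\ge Q$
of $G$, some element of $\cL$ conjugates $G$ to a local subgroup and $T$ into
$S$. It also conjugates $N(Q')$ for every centric $Q'\le T\cap S$. We use this
without comment to place the $\ell$-subgroups under discussion inside $S$.

An $\ell$-subgroup $P$ of a finite group $G$ is \emph{radical} if
$P=O_\ell(N_G(P))$. Iterating $Q\mapsto O_\ell(N_G(Q))$ leads to the
\emph{radical closure} $P\ge Q$, which satisfies $N_G(Q)\le N_G(P)$. The same
construction works in $\cL$.

Let $R$ be centric and radical in $\cF$. We call $L=N(R)$ \emph{maximal} if
$N(Q)=L$ for every centric $Q\le R$ which is normal in $L$. Comparing orders
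shows that this depends only on $\cF$ and $R$. Every local subgroup is
conjugate into a maximal one.

\begin{lem}\label{lem:centric}
 Let $R$ be centric and radical, and let $Q\le R$ be normal in $L=N(R)$ with
 $C_R(Q)\le Q$. Then $Q$ is centric.
\end{lem}

\begin{proof}
The group $C_L(Q)$ centralises $Q$ and $R/Q$. So it is a normal
$\ell$-subgroup of $L$ and lies in $R$. We may assume that $Q$ is fully
normalised. Then $R$ is self-normalising in $C_S(Q)R$, whence
$C_S(Q)=C_R(Q)\le Q$.
\end{proof}

\subsection{Eigenvectors.}
Let an abelian group $E$ of exponent dividing $\ell-1$ act on an $\ell$-group
$P$. We write characters $\mu:E\to\FF_\ell^\times\le\ZZ_\ell^\times$
additively. An \emph{eigenvector of type $\mu$} is an element $x$ with
$txt^{-1}=x^{\mu(t)}$ for all $t\in E$. The \emph{types of $P$} are the
characters on its $E$-composition factors. The \emph{degree} of an
$\ell$-element $x$ acting on an abelian $\ell$-group is the least $d$ with
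$(x-1)^d=0$. The following facts come from induction along a central series.

\begin{enumerate}[(E1)]
\item Eigenvectors lift from quotients. If $\mu$ has multiplicity $m$ in $P$,
 there are $\ell^m$ eigenvectors of type $\mu$. For any ordering of the
 characters, each element of $P$ is uniquely an ordered product of
 eigenvectors, one of each type.
\item The eigenvectors of non-zero type generate $[P,E]$. Such an eigenvector
 centralises each section that it normalises and that $E$ centralises.
\item Let an eigenvector $x$ of type $\mu$ act with degree $d$ on an abelian
 $\ell$-group $A$, compatibly with $E$. Then $A$ has types
 $\nu,\nu+\mu,\dots,\nu+(d-1)\mu$ for some $\nu$. If $d$ is bounded, then
 $\log x\in\End(A)$ is defined and shifts types by $\mu$.
\end{enumerate}

\subsection{Components of Lie type.}
Let $G$ be a finite group and $R=O_\ell(G)$. A \emph{Lie component} of $G$ is
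the preimage $K$ of a component of $G/R$ of Lie type in characteristic $\ell$.
Thus $K/R$ is a central quotient of the group of $\FF_\ell$-points of a simply
connected semisimple group over $\FF_\ell$. We use the relative roots with
respect to a maximal $\FF_\ell$-split torus of that group. Let $\fk$ be its Lie
algebra over $\FF_\ell$, let $\fn$ be the sum of the positive root spaces
$\fk_\beta$, and let $\theta$ be the highest root. Then $\fk_\theta$ is the
centre of $\fn$, and we write $q=|\fk_\theta|$. Every other positive root
$\beta$ has $\gen{\beta,\theta^\vee}\in\{0,1\}$.

Fix a generator $a$ of $\FF_\ell^\times$. If $G$ is local, we call $K$
\emph{small} if for each root $\beta$ the eigenvalues of $\beta^\vee(a)$ on the
chief factors of $G$ in $R$ are among the $a^i$ with $|i|\le9$. The types of
the split torus then lift uniquely to characters of the algebraic torus whose
pairings with all coroots lie in $[-9,9]$. We identify them with these lifts.
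Two standard facts will be needed.

\begin{enumerate}[(L1)]
\item On an $\FF_\ell[K/R]$-module whose types are bounded in this sense, the
 logarithms of root elements define an action of $\fk$. This is checked on the
 subgroups of relative rank at most two, over which such a module is
 semisimple. Each non-zero $e\in\fk_\beta$ lies in an $\fsl_2$-triple $(e,h,f)$
 with $f\in\fk_{-\beta}$. The triple acts semisimply, and $h$ acts on vectors
 of type $\mu$ by $\gen{\mu,\beta^\vee}$.
\item Let $K\trianglelefteq G$ be a product of Lie components with Sylow
 $\ell$-subgroup $U$, and let $N_K(U)C_G(K/R)\le B\le N_G(U)$. Then
 $O_\ell(B)=U$, and the Lie components of $B$ are given by those of $G$ outside
 $K$. The last assertion also holds for the normaliser in $G$ of any maximal
 torus of $K/R$. Indeed, an automorphism of $K/R$ centralising a maximal torus
 is induced by the corresponding torus of the adjoint group.
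\end{enumerate}

\begin{lem}\label{lem:HH}
 Let $G$ be a finite linear group in characteristic $\ell$ with $O_\ell(G)=1$.
 Every $\ell$-element $x$ of degree at most $19$ lies in the product of the Lie
 components of $G$.
\end{lem}

\begin{proof}
We may assume that $x$ has order $\ell$. By Theorem~B of \cite{HH56}, an
element of order $\ell$ acting non-trivially on an $\ell'$-subgroup has degree
at least $\ell-1$. So $x$ centralises $F(G)$, normalises each component, and
induces no field automorphism. It remains to show that $x$ centralises each
component $Y$ which is alternating or of Lie type in another characteristic.
Suppose that it does not.

We first find a quasi-simple $H\le Y$ of the same kind with cyclic Sylow
$\ell$-subgroups, on which $x$ induces a non-trivial inner automorphism. If $Y$
is alternating, use the support of an $\ell$-cycle of $x$. Otherwise $x$ is a
semisimple element of the adjoint group. It lies in no proper parabolic
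subgroup, since it would act non-trivially on the unipotent radical. So it is
regular. Now $x$ lies in a Sylow torus for $\ell$ in the sense of \cite{BM92},
unless the type is $A_{\ell-1}$ and $x$ generates the automiser of a Coxeter
torus. In the latter case $x$ acts non-trivially on an $\ell'$-group. In the
former, choose a root, and let $\mathbf S_0$ be the largest Frobenius-stable
subtorus of the Sylow torus on which it vanishes. The derived subgroup of the
centraliser of $\mathbf S_0$ provides $H$.

Passing to a composition factor, we may assume that $x\in H$ has degree at most
$19$ on a non-trivial simple $\overline\FF_\ell H$-module $M$. We now argue as
in \cite{Fe66}. The subgroup $N=N_H(\gen x)$ is strongly $\ell$-embedded, so it
has the same Tate cohomology as $H$. Hence $H$ and $N$ have the same fixed
points on any module on which $x$ has degree less than $\ell$. Thus
$\End_N(M)=\overline\FF_\ell$. By the theory of cyclic blocks, $M$ is uniserial
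of length less than $\ell$ over $N$. As $x$ acts non-trivially, $|H|_\ell=\ell$.
Write $N=\gen x\rtimes N_0$, and extend $\log x$ to an $N_0$-stable subalgebra
$\fsl_2$ of $\End(M)$. It is a direct summand of $\End(M)$ for $N$, hence also
for $H$. So $H/Z(H)\cong\PSL_2(\ell)$, a contradiction.
\end{proof}

Glauberman's characteristic subgroup $K^\infty(T)$ of an $\ell$-group $T$
contains every abelian normal subgroup of $T$, and so contains its centraliser.
If $T$ is a Sylow $\ell$-subgroup of a local subgroup $G$ and $K^\infty(T)$ is
not normal in $G$, then some element of $T\setminus O_\ell(G)$ has degree at
most $4$ on all chief factors of $G$ in $O_\ell(G)$ (see \cite[\S12]{Gl71}, and
\cite{Fl26} for a recent treatment).

\begin{lem}\label{lem:Gl}
 If a local subgroup $G$ with Sylow $\ell$-subgroup $T$ has no small component,
 then $K^\infty(T)\trianglelefteq G$.
\end{lem}

\begin{proof}
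Otherwise, by Lemma~\ref{lem:HH}, some Lie component contains a non-trivial
unipotent element of degree at most $4$ on all chief factors. On a restricted
simple module of highest weight $\lambda$, an element of order $\ell$ has degree
at least $\min\{\ell,\gen{\lambda,\theta^\vee}+1\}$ by \cite{Su96}. So all
types pair with the conjugates of $\theta^\vee$ in $[-3,3]$. Each coroot is a
sum of at most three such conjugates, so the component is small.
\end{proof}

\begin{lem}\label{lem:toral}
 Let $J\trianglelefteq G$ be a central product of quasi-simple groups of Lie
 type in characteristic $\ell$, each acting non-trivially on a semisimple
 $\FF_\ell G$-module $M$. Let $t\in G$ be an $\ell'$-element whose eigenvalues
 on $M$ are among the $a^i$ with $|i|\le9$. If $[J,t]\ne1$, then $C_G(t)$
 normalises a non-trivial $\ell$-subgroup of $J$ on which $t$ has only
 eigenvalues $a^i$ with $-18\le i<0$.
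\end{lem}

\begin{proof}
By Steinberg's theorems, $t$ induces an automorphism of the algebraic group
underlying $J$, and $M\otimes\overline\FF_\ell$ is a sum of restricted simple
modules for that group, compatibly with $t$. So the Lie algebra modulo its
centre is a $t$-equivariant section of $\End(M)$. Its eigenspaces therefore form
a $\ZZ$-grading in degrees $|i|\le18$. This grading comes from a non-trivial
cocharacter of the adjoint group, defined over $\FF_\ell$ and fixed by
$C_G(t)$. Take the unipotent subgroup given by the negative degrees.
\end{proof}

\section{Linear groups}\label{sec:linear}

The next result applies to every subgroup of a local subgroup $N(Q)$, by letting
it act on the composition factors of $Q/\Phi(Q)$.

\begin{prop}\label{prop:linear}
 Let $G$ be a finite group such that $G/O_\ell(G)$ embeds in $\GL_n(\ell)$. Then
 $G$ has at most $C^n$ conjugacy classes of
 \begin{enumerate}[\rm(a)]
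  \item radical $\ell$-subgroups;
  \item maximal abelian $\ell'$-subgroups.
 \end{enumerate}
\end{prop}

\begin{proof}
We may assume that $O_\ell(G)=1$.

\emph{Step 1: Removing Lie components.} Let $K$ be their product. Its rank is
$O(n)$. An abelian $\ell'$-subgroup of $G$ normalises a maximal torus of $K$ by
\cite[II.5.16]{SS70}, and there are at most $C^n$ classes of maximal tori. By
(L2), this reduces (b) to the case $K=1$.

Let $R$ be radical and $U$ a Sylow $\ell$-subgroup of $K$. By the Borel--Tits
theorem we may assume that $R$ normalises $U$ and that $R\cap K=O_\ell(P)$ for
one of the at most $C^n$ parabolic subgroups $P\ge U$. Put
$Y=O^{\ell'}(P)/O_\ell(P)$. As $C_Y(R)$ is normal in $N_G(R)/R$, we have
$O_\ell(C_Y(R))=1$. So no element of $R$ induces a non-trivial inner
automorphism on a component of $Y$. By the Lang--Steinberg theorem, $R$ acts by
permuting components and by field automorphisms, and any two complements to
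$U/O_\ell(P)$ in $RU/O_\ell(P)$ which act in this way are conjugate under $U$.
Hence $P$ and $RU$ determine $R$ up to conjugacy.

Put $B=N_G(U)\cap N_G(P)$. The same conjugacy gives $N_B(RU)=UN_B(R)$. Moreover
$N_B(R)/R$ is the normaliser in $N_G(R)/R$ of a Sylow $\ell$-subgroup of
$C_Y(R)$, because such a subgroup contains regular unipotent elements of $Y$. By
(L2), $RU$ is radical in $B$, and $B$ has no Lie components. So in (a), too, we
may assume that $K=1$.

\emph{Step 2: A permutation action.} Take a faithful semisimple module of
dimension $n$ over $\overline\FF_\ell$. Write it as $\bigoplus_{i\in I}M_i$,
where $G$ permutes the summands and each stabiliser $G_i$ is primitive on $M_i$.
Let $d_i=\dim M_i$, let $N$ be the kernel of $G$ on $I$, and let $F_i$ be the
image of $F^*(N)$ in $\GL(M_i)$. Being normal in a primitive group, $F_i$ is a
central product of scalars, groups of symplectic type and quasi-simple groups.
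The product of the degrees of these factors is at most $d_i$.

The factors of type $\mathfrak A_m$, $m\ge9$, act on natural sets with at most
$2d_i$ points in all. Let $\Xi_i$ be the product of the remaining factors. None
of them is of Lie type in characteristic $\ell$. By the degree bounds of
\cite{LS74}, $G_i$ induces on $\Xi_i$ a group of order at most
$C^{1+(\log d_i)^2}$.

Let $\Omega$ consist of $I$ and all the natural sets. For a point $\omega$ of a
natural set put $d_\omega=1$ and $\Xi_\omega=\{\omega\}$. For
$\Delta\subseteq\Omega$ put $d(\Delta)=\sum_\Delta d_\omega$ and
$\Xi_\Delta=\bigsqcup_\Delta\Xi_\omega$. Then $d(\Omega)\le3n$ and $G$ acts on
$\Xi_\Omega$. The kernel $A=Z(F^*(N))$ acts by scalars on each $M_i$. The group
induced on $\Xi_\omega$ has at most $C^{d_\omega}$ elements and at most
$C^{d_\omega}$ subgroups.

\emph{Step 3: Skeleta.} Let $\Sigma\le G$ have solvable image on $\Omega$. A
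solvable permutation group of degree $m$ has order at most $3^m$ \cite{Di67}.
So for any $\Delta$, the stabiliser of $\Delta$ in $\Sigma$ induces at most
$C^{d(\Delta)}$ permutations of $\Xi_\Delta$.

Let $H\le\Sigma$ be nilpotent, with an orbit $\Delta\ni\omega$. Choose a
subnormal series $H_\omega=H_0<H_1<\dots<H$ with prime indices, and elements
$h_i\in H_i\setminus H_{i-1}$. The \emph{skeleton} consists of the orbits
$\Delta_i=H_i\omega$, the action of each $h_i$ on $\Xi_{\Delta_i}$, and the
group induced by $H_0$ on $\Xi_\omega$. Since $|\Delta_{i-1}|\le|\Delta_i|/2$,
there are at most $C^{d(\Delta)}$ skeleta on $\Delta$. If $H$ is abelian, the
skeleton determines the group which it induces on $\Xi_\Delta$.

If $H$ is an $\ell$-group, we define an $\ell$-group $\hat H_\Delta$ of
permutations of $\Xi_\Delta$ recursively. If $|\Delta|=1$, it is the group
induced by $H$. Otherwise $H'=\Phi(H)H_\omega$ is a proper normal subgroup,
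independent of $\omega$. Let $\hat H_\Delta$ be generated by the image of $H$
and the groups $\hat H'_{\Delta'}$ for the $H'$-orbits $\Delta'\subset\Delta$.
This is a wreath product of $\hat H'_{\Delta'}$ with the regular elementary
abelian group $H/H'$. Take the series through $H',H'',\dots$ and record the
positions of these terms. The partial actions of the $h_i$ label the sets
$\Delta'$ and identify them with each other. So the skeleton determines
$\hat H_\Delta$.

\emph{Step 4: Proof of {\rm(a)}.} Let $T$ be a Sylow $\ell$-subgroup. Suppose
that $H\le T$ is the largest subgroup with a given set of orbits on $\Omega$.
Then $N_T(H)/H$ acts faithfully on this set. A permutation group of odd order
has a subset with trivial stabiliser \cite{Gk83}. Hence $H$ is the stabiliser in
$N_T(H)$, and so in $T$, of a subset of $\Omega$. Thus the subgroups of $T$ have
at most $2^{3n}$ orbit partitions. By Step~3, the group
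$\hat R=\prod_\Delta\hat R_\Delta$, with $\Delta$ running over the $R$-orbits,
takes at most $C^n$ values for $R\le T$.

Let $R\le T$ be radical. The preimage $B$ of $\hat R$ in $N_G(R)$ is normal in
$N_G(R)$, and $B/C_A(R)$ is an $\ell$-group. As $B$ preserves each $R$-orbit on
$I$, it centralises $C_A(R)$. So $B$ is nilpotent, and its Sylow
$\ell$-subgroup is $R$. It follows that $R$ is the preimage of $\hat R$ in $T$.
This proves (a).

\emph{Step 5: Proof of {\rm(b)}.} Let $H$ be an abelian $\ell'$-subgroup. We
shrink $G$ to an abelian group containing a conjugate of $H$, making at most
$C^n$ choices in all.

Choose the set of fixed points of $H$ on $\Omega$ and pass to its pointwise
stabiliser. Some $h\in H$ moves at least half of the $m$ other points. A
permutation group of degree $m$ has at most $2^m$ classes \cite{LP97}. Choose
the class of the image of $h$, and pass to the preimage of its centraliser.
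This acts on the at most $3m/4$ cycles of $h$ on those points, and we repeat the
procedure on the set of cycles. After at most $C^n$ choices, $G$ has solvable
image on $\Omega$ and the same orbits as $H$. By Step~3 we may also assume that
$G$ and $H$ induce the same group on each $\Xi_\Delta$. So $G$ is metabelian.

Pass to a Hall $\ell'$-subgroup. It is monomial, and we apply the same reduction
to its action on the $n$ lines. Now $G$ and $H$ induce the same regular abelian
group $\bar H$ on any given orbit, say of $m$ lines. On the span of these lines
let $D$ be the diagonal group. Let $D_0$ be generated by the scalars and the
diagonal elements of the image of $G$. All abelian groups containing the scalars
and inducing $\bar H$ are $D$-conjugate. So those inside the image of $G$,
extended by scalars, form at most $|(D/D_0)^{\bar H}|$ classes.

This number is the order of the group of coinvariants of the character lattice
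of $D/D_0$, a lattice without invariants. Filter it with rationally irreducible
quotients. On a quotient of rank $r$ some $h$ has no fixed vector, so the
coinvariants have order at most $|\det(1-h)|\le2^r$. There are therefore at most
$2^m$ classes. Choosing one for each orbit in turn makes $G$ abelian.
\end{proof}

\section{Pushing up}\label{sec:push}

Let $R$ be centric and radical, and let $L=N(R)$. Let $K_1,\dots,K_r$ be the
small components of $L$, let $K$ be their product (with $K=R$ if $r=0$), and let
$U$ be a Sylow $\ell$-subgroup of $K$. Let $E\le N_K(U)$ be an $\ell'$-group
lifting the product of the split tori. Put
\[X_j=O^\ell(K_j),\qquad W_j=[R,X_j],\qquad W=W_1\cdots W_r.\]
Then $C_U(W)\le R$, and the types of $U/R$ are the positive roots. We write
$\theta_j$ for the highest root of $K_j$, and $U_{\theta_j}\ge R$ for the
preimage of its root subgroup.

We call $K_j$ \emph{natural} if it has just one non-central chief factor in $R$,
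and this is a natural module for $K_j/R\cong\SL_k(q)$ or $\Sp_k(q)$. In that
case $O_\ell(X_j)=W_j$, and the factor is $\bar W_j=W_j/Z(X_j)$. Since $X_j$ is
perfect and $H^1(X_j/W_j,\bar W_j)=0$, we have
\begin{equation}\label{eq:nat}
 C_L(\bar W_j)=W_jC_L(X_j).
\end{equation}
In particular $X_j$ commutes with every other $X_i$.

\begin{lem}\label{lem:W}
 \begin{enumerate}[\rm(a)]
 \item $W$ is the normal closure in $U$ of the eigenvectors of non-zero
  antidominant type.
 \item Let $L$ be maximal, and let $W\le W^+\le R$ with
  $W^+\trianglelefteq N_L(U)$. Then every element of $N(U)$ normalising $W^+$
  lies in $L$.
 \end{enumerate}
\end{lem}

\begin{proof}
The normal closure lies in $W$. If it is smaller, it is killed by a non-zero
$U$-fixed eigenvector in the dual of the $K/R$-module $W/\Phi(W)[W,R]$. By (L1)
this vector has dominant type. So its type is zero, and it is fixed by $K$. This
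contradicts $W_j=[W_j,X_j]$.

In (b), $W^+$ is normal in $L=X_1\cdots X_rN_L(U)$, and so is
$Q=W^+C_U(W^+)\le R$. By Lemma~\ref{lem:centric} and maximality, $N(Q)=L$.
\end{proof}

\begin{thm}\label{thm:push}
 Let $g\in N(U)$ be an $\ell$-element which is an eigenvector of type $\gamma$
 and does not normalise $R$. Then for some $j$ one of the following holds:
 \begin{enumerate}[\rm(i)]
  \item $K_j$ is natural and $\gamma=2\theta_j-\lambda$, where $\lambda$ is the
   highest type of $\bar W_j$;
  \item $\gamma=\theta_j$ and $g$ normalises $U_{\theta_j}$.
 \end{enumerate}
 In particular $\gamma$ is dominant.
\end{thm}

\begin{proof}
\emph{Step 1: Reductions.} If $\gamma=0$, then $g$ normalises $R=WC_U(E)$ by
Lemma~\ref{lem:W}(a). So $\gamma\ne0$. As $g$ acts non-trivially on $U$, the
type $\gamma$ is a difference of two types of $U$. By (E3), $g$ has bounded
degree on each abelian group below on which it acts.

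For some $j$, the element $g$ does not normalise
$R_j=R\prod_{i\ne j}(U\cap K_i)$. Replace $R$ and $K$ by $R_j$ and $K_jR_j$,
keep $E$, and drop the index $j$. It is enough to prove the theorem in this
situation, because the resulting $\gamma$ determines $j$. Next factor out the
largest subgroup of $R$ which is normalised by $K$ and $g$ and centralised by
$X$. Put
\[Z_0=1,\qquad Y_i=Z_{i+1}/Z_i=\Omega_1Z(R/Z_i),\qquad\bar R=R/\Phi(R).\]
Now $X$ acts non-trivially on $Y_0$. Otherwise $Y_0=\Omega_1Z(U)$ would be
normalised by $g$, and could have been factored out. Let $k\ge1$ be least such
that $X$ centralises $R/Z_k$.

\emph{Step 2: Linearisation.} Put $c=25$ and $Y=\bigoplus_{i<c}Y_i$. The group
$Z=\gen{Z_c^{\gen g}}$ is a product of boundedly many conjugates of $Z_c$, as
one sees in $Z/\Phi(Z)$. These are normal in $U$, so $Z$ has bounded class by
Fitting's theorem. We regard $Z$ as a Lie ring by the Lazard correspondence.
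Then $\delta=\log g$ is a derivation of $Z$ which shifts types by $\gamma$.

For $x\in R$, the action of $g^sxg^{-s}\in U$ on $Z$ is a polynomial in $s$ of
bounded degree. By interpolation, its linear coefficient $\delta x-x\delta$ is a
$\ZZ_\ell$-linear combination of elements of $U$. Let $\phi(x)$ be the operator
which it induces on $Y$. Since $R$ acts trivially on $Y$, the product rule shows
that $\phi$ is a linear $U$-equivariant map on $\bar R$. It shifts types by
$\gamma$.

If $x$ is an eigenvector of type $\mu$, then $A=\gen{x^{\gen g}}$ is generated
by eigenvectors of types $\mu+i\gamma$. So its image in $U/R$ lies in a
subsystem of rank at most two, and has class at most $5$. Computing in the
largest quotient of $A$ of class $5$, we see that $\log(g^sxg^{-s}R)$ is a
polynomial in $s$ of bounded degree with values in $\fn$. Its linear coefficient
acts on $Y$ as $\phi(x)$. As $\fn$ acts faithfully on $Y_0$, we may regard
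$\phi$ as a map $\bar R\to\fn$.

Let $D=\gen{R^{\gen g}}$. The last description also shows:
\begin{equation}\label{eq:D}
 \text{if $\phi(x)=0$, then $\log g$ maps $x\Phi(D)$ into $R\Phi(D)/\Phi(D)$.}
\end{equation}
Since $D\ne R$, it follows that $\phi\ne0$.

Let $J$ be the ideal of $\ZZ R$ generated by $\ell$ and all $x-1$. Let $Z^{(i)}$
be the annihilator of $J^{i+1}$ in $Z$. Then $Z^{(i)}\cap R=Z_{i+1}$ for $i<c$,
so $Y$ embeds in the graded space $\bigoplus Z^{(i)}/Z^{(i-1)}$. Each
$\delta x-x\delta$ preserves the filtration, so induction gives
$\delta Z^{(i)}\le Z^{(i+1)}$. On the graded space $\delta$ raises the index by
one. We let $x\in\bar R$ act on it as $x-1$, lowering the index by one. Then
\begin{equation}\label{eq:comm}
 \delta(xy)-x(\delta y)=\phi(x)y\qquad(x\in\bar R,\ y\in Y).
\end{equation}
Let $w\in Z_{i+1}$ be an eigenvector, with $i+1<c$. The adjoint action of
$\delta w$ on $Y$ is $\phi(w)$. If $\phi(w)=0$, then $\delta w\in R$, and so
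$\delta w\in Z_{i+2}$. If $\phi(w)\ne0$, then $\delta w$ is an element of
$U\setminus R$ which centralises $R/Z_{i+1}$. Thus
\begin{equation}\label{eq:break}
 \text{if $\phi(w)\ne0$, then the type of $\delta w$ is a positive root and
 $k\le i+1$.}
\end{equation}

\emph{Step 3: Strings.} Suppose that $\phi(v)=e\in\fk_\beta\setminus\{0\}$, with
$v\in\bar R$ of type $\nu=\beta-\gamma$. Take a triple $(e,h,f)$ as in (L1).
We have $\bar R=\ker f\oplus e\bar R$, and $\phi(e\bar R)\subseteq[e,\fn]$ has no
vectors of type $\beta$. So we may assume that $fv=0$. Then
$s:=-\gen{\nu,\beta^\vee}\ge0$, and $f$ commutes with $v$ on $Y$.

Put $\partial y=f\delta y-\delta fy$ whenever $y$, $\delta y$ and $\delta fy$
lie in $Y$. Let $0\ne y_0\in Y_0$ have type $\lambda$ with
$l:=\gen{\lambda,\beta^\vee}>0$. As long as it is defined,
$y_i=\partial^iy_0\in Y_i$ has type $\lambda-i\nu$. By \eqref{eq:comm} we have
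$v\partial=\partial v+h$ on these vectors. Hence
\[v\,y_{i+1}=(i+1)(l+is/2)\,y_i,\]
and no $y_i$ vanishes. If $\nu\ne0$, then at most $19$ consecutive
$\lambda-i\nu$ are types of $R$. So the string must \emph{break}: for some
$i<19$, one of $\delta y_i$ and $\delta fy_i$ is not in $Y$. At that point
\eqref{eq:break} applies.

\emph{Step 4: The three cases.} Call $\gen{\mu,\theta^\vee}$ the \emph{grade} of
$\mu$, and let $m$ be the grade of $\gamma$. Positive roots have grade at most
$2$, with equality only for $\theta$. The image of $\phi$ is a non-zero ideal of
$\fn$, so it meets $\fk_\theta$. Taking $\beta=\theta$ in Step~3 gives
$m-2=s\ge0$.

\emph{Suppose that $m\ge3$.} Take $\beta=\theta$. The grade of $\delta y_i$ is
at least $4$, and that of $\delta fy_i$ is $l+(i+1)(m-2)$. So every string
breaks at $i=0$, with $l=1$ and $\lambda-\theta+\gamma=\theta$. Therefore $k=1$,
and $y\mapsto\phi(fy)$ embeds the part of $Y_0$ of positive grade in
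$\fk_\theta$. Each non-trivial composition factor has positive part of order at
least $q$. So there is just one, and its positive part has grade $1$ and order
$q$. By Steinberg's tensor product theorem it is a restricted module, defined
over $\FF_q$, on which long root elements act as transvections. Hence it is
natural, and (i) holds.

\emph{Suppose that $m=2$ and $\phi(\bar R)\subseteq\fk_\theta$.} Take
$\beta=\theta$. In grade zero $f\bar R$ agrees with $e\bar R$, so
$\phi(f\bar R)=0$. Also $\delta y_i$ has grade at least $3$. So the string never
breaks, and therefore $\gamma=\theta$. By \eqref{eq:D}, and since $2\theta$ is
not a root, the image of $D\cap U_\theta$ in $D/\Phi(D)$ is $g$-invariant. Hence
$D\le U_\theta$. If $u$ is an eigenvector of type $\theta$, then
$\gen{u^{\gen g}}$ is generated by $u$ and eigenvectors of types $i\theta$,
$i\ge2$, which lie in $R$. So (ii) holds.

\emph{Suppose finally that $m=2$ and $\phi(\bar R)\not\subseteq\fk_\theta$.} We
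derive a contradiction. We may take $\beta$ of grade $1$. Then $\nu$ has grade
$-1$, and $b:=\gen{\theta,\beta^\vee}>0$. The types of $Y_0$ are stable under
the Weyl group, so we can choose $\lambda$ of non-negative grade with $l>0$. Now
$\delta y_i$ has grade at least $i+2$, and $\delta fy_i$ has grade at least
$i+1$. So the string breaks at $i=0$, or at $i=1$ with $\lambda-2\nu=\theta$.
Thus
\[\text{either}\quad k=1,\qquad\text{or}\quad k=2\ \text{ and }\ b=l+2s.\]

By \eqref{eq:break}, $\phi$ vanishes on $Z_{k-1}$, and so is defined on
$Y_{k-1}$. Eigenvectors of type $\nu$ lie in $Z_k$. So we can choose $v$ afresh
in $Y_{k-1}$, with $\phi(v)=e$ and $fv=0$. Let $0\ne e_\theta\in\fk_\theta$ and
$w=e_\theta v$, which is non-zero because $v$ has negative grade. As $\delta$ is
a derivation,
\[\delta[x,x']=\phi(x)x'-\phi(x')x\qquad(x,x'\in Y_{k-1}),\]
where $[x,x']\in Y_{k-2}$ and $Y_{-1}=0$. Commuting with $f$ gives the same
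identity for $\partial$ and $\psi(x)=[f,\phi(x)]-\phi(fx)$. We have
$\psi(v)=-h$. Since $[e_\theta,f]\in\fn$, the map $\psi$ commutes with
$e_\theta$, and so $\psi(w)=be_\theta$. Therefore
\[\partial[v,w]=-(b-s)w-bw=(s-2b)w.\]

If $k=2$, then $s<b$, so $y=[v,w]\ne0$. The relation $v\partial y=hy$ now reads
$s-2b=b-2s$, that is $s=b$, which is absurd. If $k=1$, then $s=2b$. Start a
string at the type $\nu+s\beta$ of $Y_0$, for which $l=s$ and the grade is
$s-1\ge1$. It can break only if $s\beta=\theta$. This gives $b=2s=4b$, again a
contradiction.
\end{proof}

A maximal local subgroup $L$ is \emph{rigid} if $O_\ell(N(U))=U$. Let $W'$ be
the product of those $W_i$ for which $K_i$ is not natural.

\begin{prop}\label{prop:push}
 Let $L$ be maximal and $O=O_\ell(N(U))$. Then $O\cap L=U$, every eigenvector in
 $O\setminus U$ is as in Theorem~{\rm\ref{thm:push}(i)}, and $O$ normalises
 $W'$. In particular, $L$ is rigid if it has no natural component.
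\end{prop}

\begin{proof}
By (L2), $O\cap L=U$. So Theorem~\ref{thm:push} applies to the eigenvectors in
$O\setminus U$. Let $O'$ be generated by $U$ and those of the form (ii). It is
normalised by $N_L(U)$. The type $\theta_i+\theta_j$ cannot occur in $O/U$, so
$O'/U$ is abelian. Put $D=U_{\theta_1}\cdots U_{\theta_r}$. If $g$ is as in (ii),
then $[D,g]\le U_{\theta_j}$, because no $\theta_i+b\theta_j$ with $b\ge1$ is a
root. So the logarithms of these elements are commuting operators on
$\bar D=D/\Phi(D)[D,U]$.

We claim that $W^+=\gen{W^{O'}}$ lies in $R$. If not, then by
Lemma~\ref{lem:W}(a) some product of these operators takes an eigenvector
$w\in W$ of non-zero type outside the image of $R$. The result has type
$\theta_j$ for some $j$. Any of the operators may be applied last, so they all
belong to $j$. Hence the type of $w$ is a negative multiple of $\theta_j$.

Let $H/R$ be the subgroup $\SL_2(q)$ or $\PSL_2(q)$ of $K_j/R$ belonging to
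$\pm\theta_j$. Let $N$ be the largest characteristic subgroup of its Sylow
subgroup $U_{\theta_j}$ which is normal in $H$. No non-trivial characteristic
subgroup of $U_{\theta_j}/N$ is normal in $H/N$. In this situation the theorem
of Baumann and Niles \cite{Ba79,Ni79} (see also \cite{St86}) says that all
non-central chief factors of $H$ in $R/N$ are natural. So $w\in N$. But $N\le R$
is normalised by all elements of the form (ii) belonging to $j$. This proves the
claim. By Lemma~\ref{lem:W}(b) we get $O'\le L$, and so $O'=U$.

Now let $g$ be as in (i), and let $w\in W'$ be an eigenvector. With respect to
$\theta_j$, the grade of $w$ is $0$ and that of $g$ is $3$, while $U$ has no type
of grade $3$. Hence $g$ normalises $\gen w$. So $O$ normalises $W'$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Theorem~\ref{thm:radical}}
\label{sec:proof}

We keep the notation of Section~\ref{sec:push}, and count the rigid subgroups
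first.

\begin{lem}\label{lem:over}
 Let $L$ be rigid, and let $G$ be a local subgroup containing $N(U)$. Then $U$
 contains a Sylow $\ell$-subgroup of each small component of $G$.
\end{lem}

\begin{proof}
Let $\hat K$ be the product of $O_\ell(G)$ and all Lie components of $G$. As $U$
is radical in $G$, we have $D:=U\cap\hat K=O_\ell(P)$ for a parabolic subgroup
$P$ of $\hat K$. Put $J=O^{\ell'}(P)$. By (E3) and Lemma~\ref{lem:HH},
eigenvectors of non-zero type in $U$ lie in $D$. So $W\le D$ and $U=DC_U(E)$.

Suppose that $t=\beta^\vee(a)\in E$ does not centralise $J/D$, for some positive
root $\beta$. Apply Lemma~\ref{lem:toral} to $N_G(D)/D$ acting on its chief
factors in $D$. The resulting subgroup of $J/D$ is normalised by $UE$. Its
$U$-fixed points yield an eigenvector $g\in N(U)\setminus U$ whose type pairs
negatively with $\beta^\vee$. By Theorem~\ref{thm:push}, $g\in L$. Having
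non-zero type, $g$ lies in $K$, and hence in $U$. This contradiction shows that
$J=DC_J(E)$.

By Lemma~\ref{lem:W}(a), $W$ is generated by the $[D,E]$-conjugates of the
eigenvectors of non-zero antidominant type in $D$. So $J$ normalises $W$, and
also $Q=WC_D(W)$. We have $W\le Q\le R$ and $Q\trianglelefteq N_L(U)$, so
$Q\trianglelefteq L$. If $x\in C_U(Q)$, then $[D,x,x]=1$. So $x\in D$ by
Lemma~\ref{lem:HH}, and $x\in Q$. By Lemma~\ref{lem:centric} and maximality,
$J\le N(Q)=L$.

Thus $J$ normalises $R[D,E]=U$. By (L2), the components of $J/D$ come from Lie
components of $L$ which are not small. But for a component of $J/D$ inside a
small component of $G$, the coroots have only eigenvalues $a^i$ with $|i|\le9$
on $D$, and they centralise $U/D$. So there is no such component.
\end{proof}

\begin{prop}\label{prop:rigid}
 There are at most $C^n$ classes of rigid maximal local subgroups.
\end{prop}

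\begin{proof}
Let $L$ be rigid. By Lemma~\ref{lem:over}, $N(U)$ has no small component. Among
the local subgroups without small components that contain a conjugate of $N(U)$,
choose $G$ with Sylow $\ell$-subgroup $T$ of largest order. We may assume that
$N(U)\le G$ and $U\le T\le S$. By Lemmas~\ref{lem:Gl} and~\ref{lem:centric},
$K^\infty(T)$ is normal in $G$ and centric. Put $G'=N(K^\infty(T))$, which
contains $N_S(T)$.

Let $U'$ be the intersection of $U$ with the product of $O_\ell(G')$ and the
small components of $G'$. By Lemma~\ref{lem:over} it is a Sylow subgroup of that
product. So $N_{G'}(U')$ contains $N(U)$ and a Sylow $\ell$-subgroup of $G'$, and
by (L2) it has no small component. The choice of $G$ forces $T=S$.

Hence $N(U)$ is conjugate into the fixed group $M=N(K^\infty(S))$, and $U$ is
radical there. Choose a maximal abelian $\ell'$-subgroup of $N(U)$ containing
$E$, and let $\hat E$ be its largest subgroup of exponent dividing $\ell-1$. By
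Proposition~\ref{prop:linear} there are at most $C^n$ classes of pairs
$(U,\hat E)$. By Lemma~\ref{lem:W}(a), $W$ is determined by a subset of the at
most $n$ types of $\hat E$ on $U$. Finally, $L=N(WC_U(W))$.
\end{proof}

For maximal $L$, let $X$ be the product of the $X_j$ with $K_j$ natural, and put
\[V=V(L)=O_\ell(X).\]
Thus $W=VW'$, and $R=VC_R(X)$ by \eqref{eq:nat}.

\begin{lem}\label{lem:triang}
 Let $H$ be a local subgroup such that $H/O_\ell(H)$ is abelian of exponent
 dividing $\ell-1$. Then $H$ is conjugate into a rigid maximal local subgroup.
\end{lem}

\begin{proof}
Among the maximal local subgroups containing a conjugate of $H$, choose $L$ with
$|L|_\ell$ largest, and assume that $H\le L$. For natural $K_j$, the group
$N_H(X_j)$ acts semilinearly on $\bar W_j$. It has a common eigenvector over
$\FF_\ell$, so it fixes an $\FF_q$-line. By induction it fixes a maximal flag,
isotropic in the symplectic case. So $H$ normalises a Sylow $\ell$-subgroup $U_0$
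of $X$.

Choose $U\ge U_0$ and a Sylow $\ell$-subgroup $T\ge U$ of $L$. Put
$Q=W'C_U(W')$. It lies in $RU_0$ and is normalised by $N_L(U_0)$, which contains
$H$ and $T$. It contains $W'C_R(W')$, so it is centric. By
Proposition~\ref{prop:push} it is also normalised by $O=O_\ell(N(U))$. Thus
$N(Q)$ contains $H$ and the $\ell$-group $TO$. By the choice of $L$ we have
$O\le T$, and so $O=U$.
\end{proof}

We turn to counting the groups $V$. From here on $E$ denotes the split torus of
$X$ only. Let $U_0=U\cap X$, let $T_0$ be a Sylow $\ell$-subgroup of $C_L(X)$,
and put $T=U_0T_0\ge R$. By \eqref{eq:nat}, the $\ell$-part of $|L:XC_L(X)|$
comes from field automorphisms and permutations of components. So
\begin{equation}\label{eq:T}
 |L|_\ell\le C^n|T|.
\end{equation}

Choose $t\in E$ acting on each natural module $\bar W_j$ with eigenvalues $a^i$,
where the exponents, from the highest type to the lowest, are
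\[(10,1,\dots,1,-1,\dots,-1,-10)\quad\text{or}\quad
  (10,3,1,\dots,1,-1,\dots,-1,-13)\]
according as the dimension is even or odd. Here $1$ and $-1$ occur equally
often. The exponents of $t$ on $T/V$ lie in $[0,23]$ and differ from $10$.

By (E1), each $y\in T$ is uniquely a product $y_{-23}\cdots y_{23}$, where $y_i$
is an eigenvector of $t$ for $a^i$. The elements $v=y_{-13}y_{-10}$ and
$z=y_{10}$ lie in $V$. Put
\[B(y)=\gen{z,v^{\gen y}}\le V.\]
We call $y$ \emph{generic} if, for each natural $K_j$, no non-trivial semilinear
map of $\bar W_j$ fixes the projection of $B(y)$ pointwise. This holds provided
that for each $j$ the following are true: $y$ is regular unipotent on
$\bar W_j=\FF_q^k$; the projection $v_j$ is non-zero; and $z_j$ is a multiple of
$(y-1)^{k-1}v_j$ by a generator of the field $\FF_q$. So at least $C^{-n}|T|$
elements of $T$ are generic.

\begin{lem}\label{lem:generic}
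 Let $TE$ lie in a local subgroup, and let $P$ be an $E$-invariant
 $\ell$-subgroup of it with $T\le P\le S$. Let $P_i$ be the set of eigenvectors
 of $t$ for $a^i$ in $P$. Then $V$ is determined by $P$, the subgroup $C_P(E)$,
 the sets $P_i$ with $|i|\le23$, and any generic $y\in T$.
\end{lem}

\begin{proof}
By (E1), the data determine $B=B(y)$. Put $A=C_P(VE)\ge T_0$ and $Z=Z(A)$. Then
$Z$ centralises $R$, so $Z(X)\le Z\le C_R(X)$. We show that
\begin{equation}\label{eq:rec}
 A=C_P(E)\cap C_P(B),\qquad VZ=\{d\in C_P(A)\mid[d,B]\le Z\}.
\end{equation}
This suffices, since $V$ is generated by the sets $VZ\cap P_i$ with $i\ne0$.

The right hand side of the second equation is a group $D$ containing $VZ$. Let
$d\in N_D(VZ)$. Then $d$ normalises $VC_R(X)=R$, so $d\in L$. It normalises each
natural $X_j$, since otherwise $[d,E\cap X_j]\le P$ would contain non-trivial
$\ell'$-elements. By genericity $d$ centralises each $\bar W_j$. By
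\eqref{eq:nat}, $d\in VA\cap C_P(A)=VZ$. So $D=VZ$.

Next let $g\in P$ be an $E$-eigenvector of non-zero type normalising $V$ and
$VA$. By (E2) it centralises $VA/V$, so it normalises $R$. Hence
$g\in[L,E]\cap P\le X\cap P=U_0$. It follows that $VA$ is self-normalising in
$VC_P(V)$, so these two groups are equal. The same observation now gives
$[N_P(V),E]=U_0$.

Finally let $c\in C_P(E)\cap C_P(B)$ normalise $A$. Then $c$ normalises $D$, so
also $V=[D,E]$ and $U_0$. It normalises each $[V,E\cap X_j]=W_j$. The commutant
of $U_0E$ on $\bar W_j$ is $\FF_q$, so $c$ acts semilinearly on $\bar W_j$, and
hence trivially. As $c$ commutes with $E$, it centralises $V=[V,E]$. So
$c\in A$, and the first equation in \eqref{eq:rec} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radical}]
If $Q$ is centric and radical, then $N(Q)$ is conjugate into a maximal local
subgroup $L$, and $Q$ is radical in $L$. By Proposition~\ref{prop:linear}(a) it
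is enough to prove that
\begin{equation}\label{eq:sum}
 \sum_L|L|_\ell\le C^n|S|,
\end{equation}
with $L$ running over the classes of maximal local subgroups.

Fix a fully normalised $V\le S$, and suppose that $V(L)=V$. By
Lemma~\ref{lem:centric}, $L$ is also a maximal local subgroup for the saturated
system $N_\cF(V)$. Apply Proposition~\ref{prop:push} in that system. The group
$O$ there normalises $V$ and $W'$, hence $W$, and so $O=U$ by
Lemma~\ref{lem:W}(b). Thus $L$ is rigid in $N_\cF(V)$. By
Proposition~\ref{prop:rigid}, each $\cF$-class of groups $V$ arises from at most
$C^n$ classes of $L$. For each class of $V$ choose one such $L$ with $|L|_\ell$
largest, and form $T$, $E$ and $t$ as above. In view of \eqref{eq:T}, it remains
to show that the orders of these groups $T$ add up to at most $C^n|S|$.

By Lemma~\ref{lem:triang} we may conjugate $TE$ into a rigid maximal local
subgroup $G$. Let $P$ be the radical closure of $T$ in $G$. Choose a maximal
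abelian $\ell'$-subgroup of $N_G(P)$ containing $E$, and let $\hat E$ be its
largest subgroup of exponent dividing $\ell-1$. By
Propositions~\ref{prop:rigid} and~\ref{prop:linear}, we may assume that
$(G,P,\hat E)$ belongs to a fixed list of at most $C^n$ triples.

Fix an $\hat E$-composition series of $P$. The group $C_P(E)$ depends only on the
set of factors centralised by $E$. Likewise $P_i$ depends only on the set of
factors on which $t$ acts as $a^i$. Indeed, if $t'\in\hat E$ gives the same set,
then by (E1) there are as many common eigenvectors of $t$ and $t'$ for $a^i$ as
there are eigenvectors of either. So the data in Lemma~\ref{lem:generic}, other
than $y$, take at most $C^n$ values.

For fixed data, that lemma shows that the sets of generic elements belonging to
different groups $V$ are disjoint subsets of $P$. Each has at least $C^{-n}|T|$
elements, and $|P|\le|S|$. This proves \eqref{eq:sum}.
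\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first inequality comes from the term $x=1$. The centric subgroups $Q$ of
$C_\cF(x)$ are $\cF$-centric, contain $x$ in their centre, and have outer
automiser $C_{N(Q)}(x)/Q$ (see \cite[\S3]{KLLS}). So
\[\bk(\cF,\alpha)=\sum_{(Q,x)}z_\alpha(C_{N(Q)}(x)/Q),\]
summed over the $\cF$-classes of pairs with $Q$ centric and $x\in Z(Q)$. Take a
pair with non-zero contribution. By radical closure we may assume that $Q\le R$
and $N(Q)\le N(R)$, with $R$ one of a fixed set of representatives of the
centric, radical subgroups. Then $Q$ is radical in $G_x=C_{N(R)}(x)$.

Let $m(x)$ be the largest order of an abelian $\ell'$-subgroup of $G_x$. By
Proposition~\ref{prop:linear}(b), every subgroup of $G_x$ has at most $C^nm(x)$
classes of $\ell'$-elements. By Proposition~\ref{prop:linear}(a), the pairs
belonging to $R$ therefore contribute at most
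\[C^n\sum_{x\in R/N(R)}m(x)\ \le\ C^n\sum_A\sum_{x\in R}|C_A(x)|,\]
where $A$ runs over the at most $C^n$ classes of maximal abelian
$\ell'$-subgroups of $N(R)$.

Let $F_1,\dots,F_d$ be the $A$-composition factors of $R$, so that $d\le n$. The
inner sum equals $\sum_{s\in A}|C_R(s)|$. By coprime action it does not change
if $R$ is replaced by $\bigoplus F_i$. At most $\prod_{i\in I}|F_i|$ vectors have
a given support $I$. The stabiliser of such a vector centralises the $F_i$ with
$i\in I$, so it has order at most $\prod_{i\notin I}|F_i|$. Hence the inner sum
is at most $2^n|R|$. We obtain $\bk(\cF,\alpha)\le C^n\sum_R|R|$, and
Theorem~\ref{thm:radical} completes the proof.
\end{proof}

\begin{exmp}
If $S$ is abelian and $\cF=\cF_S(S)$, then $\bk(\cF,0)=|S|$. The fusion system
of $\SL_2(\ell^n)$ has $(|S|-1)/2$ weights. So for neither invariant can the
exponent of $|S|$ in Theorem~\ref{thm:main} be lowered. In
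Theorem~\ref{thm:radical} an exponential factor is unavoidable: the fusion
system of $\SL_3(\ell)^m$ has $3^m$ classes of centric, radical subgroups, all
normal in $S$, and there the sum equals $3^{n/3}|S|$.
\end{exmp}

\end{document}
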